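\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\h}[1]{\widetilde{#1}}
\newcommand{\Dir}[1]{\mathcal{D}_{#1}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Computing a Dirichlet domain in time logarithmic in the perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that turns a fundamental polygon of a closed orientable hyperbolic surface into a Dirichlet domain in time $O(g\log g\log L+g\log(1/s)+g^4\log^2g)$ on a real RAM. Here $g$ is the genus, $L$ is the perimeter of the polygon, $s$ is the minimum of $1$ and the systole, and the implied constant is absolute. The previous bound, due to Despr\'e, Kolbe, Parlier and Teillaud, is $O((g^2L)^{6g-4})$, with a constant depending on the metric. We also prove a lower bound of $\Omega(g\log(L/s))$ for algorithms that, like ours, obtain the new side pairings by composing the given ones. Among these, our algorithm is optimal in every fixed genus.
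\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

A hyperbolic surface is commonly specified by a polygon in the hyperbolic plane $\HH$ whose sides are glued in pairs. Such a description can hide the geometry almost entirely: every surface has arbitrarily long and thin fundamental polygons, which a shortest path crosses again and again. A Dirichlet domain, the Voronoi cell of a point in its own orbit, does not have this defect. For this reason, recent algorithms for $\varepsilon$-nets~\cite{nets}, for distances and diameters~\cite{DGP}, and for thick-thin decompositions and spanners~\cite{KW} start from a Dirichlet domain or from the dual Delaunay triangulation.

It remains to compute that first domain. Voight~\cite{Voight} gave an algorithm without a complexity analysis. Despr\'e, Kolbe, Parlier and Teillaud~\cite{DKPT} proved that a polygon of perimeter $L$ for a surface of genus $g$ can be converted in time $O((g^2L)^{6g-4})$, where the constant depends on the metric. The exponent comes from the analysis of Delaunay flips~\cite{DST}, and to our knowledge the bound has not been improved. Despr\'e, Gezalyan and Pouget~\cite{DGP} move the center of a Dirichlet domain in time $O(g^2\log g)$, but they need one as input. The closest result concerns Euclidean polyhedral surfaces: Dubois~\cite{Dubois} computes the Delaunay tessellation from $n$ triangles of aspect ratio $r$ in time $O(n^3\log^2n\log^4r)$, and rules out time $O(\log^cr)$ for $c<1$.

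We obtain a running time that is polynomial in the genus and logarithmic in the perimeter. Throughout, $s$ is the minimum of $1$ and the length of a shortest closed geodesic. It is not part of the input. All implied constants are absolute.

\begin{theorem}\label{th:main}
From a fundamental polygon of perimeter $L$, with side pairings, of a closed orientable hyperbolic surface of genus $g$, one can compute a Dirichlet domain and its side pairings in time
\[
O\bigl(g\log g\,\log L+g\log(1/s)+g^4\log^2g\bigr).
\]
In particular, the time is $O(gL+g^4\log^2g)$ whatever the metric.
\end{theorem}

For fixed $g$ the bound is $O(\log(L/s))$, and neither parameter can be removed from it. Call an algorithm \emph{word-based} if it branches on real numbers only by sign tests, and builds the output side pairings from the input ones by products and inverses. It may perform any other computation on real numbers. Our algorithms are word-based.

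\begin{theorem}\label{th:lower}
There is a constant $C_0$ with the following property. For all $g\ge2$ and $0<s\le1$ there is a surface $S$ of genus $g$ and systole $s$ such that, for all $L\ge C_0g^4\log(2/s)$, every word-based algorithm computing a Dirichlet domain makes $\Omega(g\log(L/s))$ sign tests on some fundamental polygon of $S$ of perimeter at most $L$.
\end{theorem}

In Theorem~\ref{th:main}, as in~\cite{DKPT}, the algorithm chooses the center. A part of the algorithm also handles a center given in the input polygon.

\begin{theorem}\label{th:center}
In the setting of Theorem~\ref{th:main}, the Dirichlet domain of any prescribed point of the polygon can be computed in time $O(g^2\log^2(L/s)+g^3\log g)$.
\end{theorem}

We use no flips. Our basic move deletes an edge from a graph that cuts the surface into a disk, and cuts the resulting annulus along a new arc. Since this arc may end in the middle of other edges, it can be chosen very short, and $O(g)$ moves reduce the total length by a constant factor. The move resembles Gauss's reduction of planar lattices. Undoing many Dehn twists at once is a familiar device for normal curves~\cite{AHT,EN,Bell,LY}. The strategy of first finding a presentation that shortest paths cross few times, and then propagating distances, comes from L\"offler, Ophelders, Silveira and Staals~\cite{LOSS} and Dubois~\cite{Dubois}. Dubois also sets annuli aside while the rest of the surface is simplified. As in~\cite{DKPT}, we count operations on real numbers and do not address bit complexity.

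Section~\ref{sec:prelim} gathers the geometric background, and Section~\ref{sec:algo} outlines the algorithm and its data structure. The four steps occupy Sections~\ref{sec:short} to~\ref{sec:dirichlet}, the last of which proves Theorems~\ref{th:main} and~\ref{th:center}. Section~\ref{sec:lower} proves Theorem~\ref{th:lower}.

\section{Preliminaries}\label{sec:prelim}

The classical facts below can be found in~\cite{Beardon,Buser}. Let $S=\HH/\Gamma$ be closed, orientable and of genus $g\ge2$. A tilde denotes a lift to $\HH$, and $d$ is the distance in $\HH$. The \emph{Dirichlet domain} $\Dir{\h x}$ is the closed Voronoi cell of $\h x$ in $\Gamma\h x$. It is a compact convex polygon with at most $12g-6$ sides.

\subsection{Translations and collars}

Every $\gamma\in\Gamma\setminus\{1\}$ translates an axis by a length $\tau\ge s$. Describe a point $z$ by the abscissa $t$ of its projection on the axis and its signed distance $\rho$ to the axis. Then
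\begin{align}
\cosh d(z,z')&=\cosh\rho\cosh\rho'\cosh(t-t')-\sinh\rho\sinh\rho',\label{eq:fermi}\\
\sinh\tfrac12d(z,\gamma z)&=\cosh\rho\,\sinh(\tau/2).\label{eq:disp}
\end{align}
If $\gamma,\eta\in\Gamma$ do not commute, then for every $z$ \cite[\S\S8.2--8.3]{Beardon},
\begin{equation}\label{eq:margulis}
\sinh\tfrac12d(z,\gamma z)\,\sinh\tfrac12d(z,\eta z)\ge1.
\end{equation}
Triangles are \emph{thin}: every point of a side is within distance $1$ of one of the other two sides.

Put $w(\tau)=\arcsinh(1/\sinh(\tau/2))$. By the collar lemma~\cite[Theorem~4.1.1]{Buser}, the $w(\tau)$-neighborhood of a simple closed geodesic of length $\tau$ is an embedded annulus, and disjoint simple closed geodesics have disjoint collars. Note that $e^{w(\tau)}\ge2/\sinh(\tau/2)$.

\subsection{Cut graphs and minimizing segments}

A \emph{cut graph} is a graph embedded in $S$, with geodesic edges and no leaves, whose complement is an open disk. The closure of a lift of this disk is a fundamental polygon, and the boundary of a fundamental polygon projects to a cut graph. A \emph{branch} is a maximal path whose interior vertices have degree $2$. By Euler's formula there are at most $6g-3$ branches.

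As in~\cite{DKPT}, the input polygon $\Pi$ has $O(g)$ sides. Its perimeter satisfies
\begin{equation}\label{eq:L}
g\le L\qquad\text{and}\qquad\log(1/s)\le L.
\end{equation}
Indeed, $L$ is at least the area $4\pi(g-1)$, by the isoperimetric inequality. If $s<1$, the cut graph meets every circle parallel to a shortest closed geodesic in its collar, so $L/2\ge2w(s)\ge 2\log(2/s)$.

A geodesic segment on $S$ is \emph{minimizing} if it is a shortest path between its endpoints. Every segment of length at most $s/2$ is minimizing. Parts (a) and (c) of the next lemma are variants of results in~\cite{DKT}.

\begin{lemma}\label{lem:min}
Let $\sigma$ be a minimizing segment and $\h\sigma$ a lift.
\begin{enumerate}
\item[(a)] The intersection of $\sigma$ with another minimizing segment has at most two components.
\item[(b)] If $\gamma\in\Gamma$ has translation length $\tau>0$, the projection of $\h\sigma$ on its axis has length at most $\tau/2$.
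\item[(c)] For every $\h x$, the segment $\h\sigma$ meets $O(g)$ of the cells $\Dir z$, $z\in\Gamma\h x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that two common points are joined by different subarcs in the two segments. They are then the endpoints of both segments, since otherwise swapping the subarcs would give a shortest path with a corner. So the intersection is either connected or reduced to the two endpoints.

(b) Otherwise, by~\eqref{eq:fermi}, applying $\gamma$ or $\gamma^{-1}$ to one endpoint brings it closer to the other.

(c) Join the center of each cell to its vertices. These spokes cut $\HH$ into quadrilaterals, one for each Voronoi edge, and they project to $O(g)$ minimizing segments. By (a), $\h\sigma$ is covered by $O(g)$ closed quadrilaterals. Away from Voronoi vertices, each of these meets only two cells. As $\sigma$ is simple, $\h\sigma$ contains at most one Voronoi vertex from each orbit, and the degrees of these vertices add up to at most $12g-6$.
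\end{proof}

\section{Algorithm overview}\label{sec:algo}

The algorithm has four steps.
\begin{enumerate}
\item Replace the input by a graph of length $O(g\log g)$, not counting some edges that wind around short curves (Section~\ref{sec:short}).
\item Deduce a pants decomposition, undo the twisting around its curves, and cut $S$ along the sides of its hexagons (Section~\ref{sec:pants}).
\item Transform this cut graph into one with $O(g)$ edges, all minimizing (Section~\ref{sec:minimizing}).
\item Propagate distances across the resulting polygon to obtain a Dirichlet domain (Section~\ref{sec:dirichlet}).
\end{enumerate}

\paragraph{Model of computation.}
Arithmetic operations, square roots and comparisons of real numbers have unit cost. There is no rounding operation. Isometries are stored as matrices, and a length $\ell$ is stored as $e^\ell$. Lengths can thus be added, subtracted, halved and compared in constant time. Axes, midpoints, projections and common perpendiculars also take constant time.

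\paragraph{Description of the data structure.}
In Step~1 we separate topology from geometry. A \emph{placed map} is a graph $G$ embedded in $S$, with arbitrary arcs as edges and with disks as faces, together with a $\Gamma$-equivariant assignment of a \emph{position} in $\HH$ to each vertex of the lifted graph $\h G$. Positions need not agree with the embedding, which matters only up to isotopy. The \emph{chord} of a walk in $\h G$ is the geodesic segment between the positions of its ends. The \emph{length} of an edge is the length of the chord of a lift. Chords may cross. A cut graph is a placed map in the obvious way.

We store the position of one lift $\h v$ of each vertex $v$. An oriented edge from $u$ to $v$ has the \emph{label} $\eta\in\Gamma$ for which its lift starting at $\h u$ ends at $\eta\h v$. The label of a walk is the product of the labels of its edges. The boundary walk of each face is kept at the leaves of a balanced binary tree supporting splitting and concatenation. Each node stores the label and the two end vertices of its subwalk.

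For a map with $O(g)$ edges, time $O(\log g)$ then suffices to insert, delete or subdivide an edge, to smooth a vertex of degree $2$, or to test whether the two sides of an edge lie in the same face. The labels of the input are read from its side pairings by turning around the vertices. Smoothing does not increase the total length, and subdividing an edge at a point of its chord preserves it.

All Dehn twists are handled by the following search.

\begin{lemma}\label{lem:search}
Let $\gamma$ be a translation of length $\tau$. Let $X$ and $Y$ be points, segments or triangles whose projections on its axis lie in a common interval of length $\Delta$. In time $O(\log(2+\Delta/\tau))$ one can compute
\begin{enumerate}
\item[(a)] a power $\gamma^k$ minimizing $d(X,\gamma^kY)$;
\item[(b)] if $X$ is an oriented segment, its first point in $\bigcup_k\gamma^kY$, if any, and a corresponding power.
\end{enumerate}
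\end{lemma}

\begin{proof}
By~\eqref{eq:fermi}, only $|k|\le1+\Delta/\tau$ matters. Repeated squaring finds a power of two just above this bound, along with the needed elements $\gamma^{2^j}$. Use the upper half-plane, with $\gamma(z)=e^\tau z$. In both problems we minimize, over $u=e^{k\tau}$, a partial function of $u$ defined by a fixed semialgebraic formula whose parameters are the coordinates of $X$ and $Y$. Hence $(0,\infty)$ splits into $O(1)$ intervals and points, on each of which the function is monotone or undefined. By quantifier elimination~\cite{BPR}, applied once and for all to fixed formulas, $O(1)$ operations suffice to tell which part contains a given $u$, or to compare two values. Binary search finds the first and last $k$ in each part, and we keep the best of these.
\end{proof}

\section{Shortening the map}\label{sec:short}

Undoing a high power of a twist is expensive, and we cannot afford to do so at every move. We therefore enclose a curve in a tube as long as it is short compared with the edges being processed.

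A point is \emph{central} for a translation $\gamma$ of length $\tau$ if $\gamma$ moves it by at most $\tau+2$ and, in case $\tau\ge2$, it is within distance $1$ of the axis. A \emph{tube} of a placed map is an essential closed annulus bounded by two disjoint loop edges, whose interior meets the graph in a single edge, the \emph{rung}, which joins the two basepoints. We require that the vertices of a lift of the tube have central positions for the translation generating its stabilizer. The length $\tau$ of this translation is the \emph{girth} of the tube. The two loops thus have length at most $\tau+2$.

Our maps come with a family of pairwise disjoint tubes, initially empty. Edges outside the tubes are \emph{free}. We keep them in a priority queue by length, and write $\Lambda$ for their total length. The map is \emph{tidy} if no free edge separates two distinct faces, all degrees are at least $3$, and no two tubes are homotopic.

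\begin{proposition}\label{prop:short}
In time $O(g\log g\log L)$ one can compute a tidy placed map whose rungs have length $O(g^2L)$ and whose other edges have total length $O(g\log g)$.
\end{proposition}

The proof needs three lemmas.

\begin{lemma}\label{lem:central}
Let $\gamma$ be a translation of length $\tau$ and let $p\in\HH$. The midpoint $m$ of $[p,\gamma p]$ is central. If $\tau\ge2$, every central point is within distance $3$ of $\bigcup_k\gamma^k[p,\gamma p]$.
\end{lemma}

\begin{proof}
Let $\rho$ be the distance from $m$ to the axis. Unless $\rho=0$, the points $p$, $m$ and their projections form a quadrilateral with three right angles, in which $\sinh\rho\,\sinh(\tau/2)$ is the cosine of the angle at $p$. So $\sinh\rho\,\sinh(\tau/2)<1$. This gives $\rho<1$ when $\tau\ge2$. By~\eqref{eq:disp}, it also gives $\sinh\frac12d(m,\gamma m)\le\cosh(\tau/2)\le\sinh(\tau/2+1)$.

Let $\tau\ge2$. By convexity, the segments $[\gamma^{k-1}m,\gamma^km]$ stay within distance $1$ of the axis, and their projections cover it. A central point is therefore within distance $2$ of one of them. We conclude by the thinness of the triangle $\gamma^{k-1}m,\ \gamma^kp,\ \gamma^km$.
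\end{proof}

\begin{lemma}\label{lem:tidy}
A tidy map has at most $3g-3$ tubes and at most $21g$ edges. A map with $O(g)$ edges can be made tidy in time $O(g\log g)$ without increasing $\Lambda$. Tubes change only by mergers of two homotopic tubes, in which two rungs and a free edge are smoothed into one rung.
\end{lemma}

\begin{proof}
The tubes of a tidy map are disjoint, essential and non-homotopic, so there are at most $3g-3$. Their complement has at most $2g-2$ components, each containing one face. There are thus at most $5g-5$ faces, and Euler's formula gives at most $3(7g-7)$ edges.

To tidy a map, scan the free edges and delete each one that currently separates two faces. Then prune leaves and smooth vertices of degree $2$. Each component of the complement of the tubes now contains one face. If two tubes are homotopic, some component is an annulus. It lies between two distinct tubes, because $S$ is not a torus. Its free edges form a tree in which only the two tube vertices can have degree less than $3$, so they consist of a single edge. A scan of the faces detects all such components. For each, delete its two boundary loops and smooth their basepoints, which merges the tubes.
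\end{proof}

The maps in this section will never have more than $30g$ edges. Fix an integer $h=O(\log g)$, with $h\ge4$, that bounds the heights of their balanced trees. Between two tidyings we maintain the following condition, which tidy maps satisfy:
\begin{itemize}
\item[$(*)$] There is no leaf, and either there is only one face or every face is bordered by a loop of a tube.
\end{itemize}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\lambda\ge h$. Suppose that $(*)$ holds, that all girths are at most $\lambda$, and that $\Lambda=O(g\lambda)$. Any free edge $e$ can be removed at the price of adding free edges of total length at most $5\lambda$ and at most one tube, which has girth at most $\lambda$ and a rung of length $O(g\lambda)$. Condition $(*)$ is preserved, and the number of free edges grows by at most $3$. The time is $O(\log g)$, plus $O(\log g)$ for each pruned leaf.
\end{lemma}

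\begin{proof}
If $e$ separates two faces, delete it and prune leaves. Otherwise, the face $F$ on both sides of $e$ forms, with the interior of $e$, an open annulus $A$. Its core meets $G$ once, on $e$.

We claim that the core is essential. Suppose it bounds a disk. The disk misses the tubes, since these are essential and disjoint from the core. A cycle of $G-e$ in the disk would enclose a face other than $F$ bordered by no tube, against $(*)$. So $G-e$ meets the disk in a nonempty forest, to which only one end of $e$ is attached. Then $G$ has a leaf, again against $(*)$.

A lift of $F$ is thus bounded by two edges $\h e$ and $\gamma\h e$, where $\gamma$ is a translation of some length $\tau$, and by two walks $W_1,W_2$ with chords $[p_1,\gamma p_1]$ and $[p_2,\gamma p_2]$. The translates of these walks by powers of $\gamma$ form the two sides of a lift $\h A$. We obtain balanced trees for $W_1$ and $W_2$ by splitting the tree of $F$. Let $m_i$ be the midpoint of $[p_i,\gamma p_i]$. The boundary of $F$ contains no rung, so its length is $O(g\lambda)$.

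Given a point $z$ on the chord of $\gamma^kW_i$, we find a nearby vertex by descending the tree. The chords of a node and of its two children form a triangle, so we can move from the first to one of the other two by a distance at most $1$. We end on the chord of a single edge, within distance $h$ of $z$. If that edge is free, we subdivide it there. Otherwise it is a loop of length at most $\lambda+2$, and we go to its nearer end. In time $O(\log g)$ we have found a vertex on $\gamma^kW_i$ whose position is within distance $2\lambda$ of $z$. Call it the \emph{anchor} of $z$.

\emph{Case $\tau>\lambda$.} By Lemma~\ref{lem:central}, some $\gamma^k[p_2,\gamma p_2]$ has a point $z$ within distance $3$ of $m_1$. Lemma~\ref{lem:search} finds it in time $O(\log g)$, as $\Delta/\tau=O(g)$. Any two corners on opposite sides of $\h A$ are joined by a lift of a simple arc across $A$. Replace $e$ by such an arc between the anchors of $m_1$ and $z$. Its length is at most $4\lambda+3\le5\lambda$.

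\emph{Case $\tau\le\lambda$.} Delete $e$ and insert a tube around the core of $A$. Give the ends of one lift of its rung in $\h A$ the positions $m_1$ and $m_2$, which are central by Lemma~\ref{lem:central}. The rung has length $O(g\lambda)$. Cut each of the two remaining annuli by a free edge from the vertex at $m_i$ to the anchor of $m_i$. These two edges have total length at most $4\lambda$, and each new face is bordered by a loop of the new tube.

In both cases we finish by pruning leaves, after which $(*)$ holds. We have deleted one free edge, subdivided at most two, and added at most two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Tidy the input and put $\lambda_j=(31/32)^j(L+h)$. For $j=0,1,\dots$, as long as $\lambda_j\ge2h$, perform the following round.
\begin{enumerate}
\item[(i)] Apply Lemma~\ref{lem:exchange} $g$ times with $\lambda=\lambda_j$, each time to a longest free edge.
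\item[(ii)] \emph{Open} every tube of girth greater than $\lambda_{j+1}$: replace its rung by a shortest one among its images under twists around the tube, using Lemma~\ref{lem:search}, and declare the three edges free.
\item[(iii)] Tidy the map.
\end{enumerate}
There are $O(\log L)$ rounds.

\emph{Lengths.} We show that at the start of round $j$ the map is tidy, all girths are at most $\lambda_j$, and $\Lambda\le3000g\lambda_j$. Only the last claim needs an argument, and it holds for $j=0$. During (i) there are at most $24g$ free edges, $27g$ edges in all, and $4g$ tubes. An exchange therefore takes $\Lambda$ to at most $(1-\frac1{24g})\Lambda+5\lambda_j$. A tube opened in (ii) has girth $\tau\in[2,\lambda_j]$, so its vertices are within distance $1$ of the axis and its new rung has length at most $\tau/2+2$. It adds at most $\frac52\tau+6\le4\lambda_j$ to $\Lambda$. Since $e^{-1/24}<0.96$, the round ends with
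\[
\Lambda\le(0.96\cdot3000+5+16)\,g\lambda_j\le3000\,g\lambda_{j+1}.
\]
After the last round, the free edges and the loops thus have total length $O(gh)$.

The \emph{ancestors} of a tube are itself and, recursively, the tubes that were merged to form it. Its \emph{birth} is the first round $i$ in which an ancestor was created. The rungs created in round $j$ and the free edges absorbed by mergers in that round have total length $O(g^2\lambda_j)$. Summing over $j\ge i$, a tube born in round $i$ has a rung of length $O(g^2\lambda_i)$. In particular, this length is $O(g^2L)$.

\emph{Time.} Apart from the searches in (ii), a round takes time $O(g\log g)$. Opening in round $j$ a tube born in round $i$ takes time
\[
O\bigl(\log(g^2\lambda_i/\lambda_{j+1})\bigr)=O(\log g+j-i).
\]
For each of the rounds $i,\dots,j-1$, charge one unit to an ancestor present at the end of that round. Distinct opened tubes have no common ancestor, so each round is charged at most $3g$ units. The terms $j-i$ therefore add up to $O(g\log L)$. At most $4g$ tubes are opened per round, and the bound follows.
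\end{proof}

\section{Constructing a cut graph from a pants decomposition}\label{sec:pants}

We now return to graphs with geodesic edges. A cut graph is \emph{$(\omega,r)$-marked} if some of its edges are marked, in such a way that marked edges are minimizing, unmarked edges have total length at most $\omega$, and every subsegment of length at most $r$ of an unmarked edge is minimizing. The point of the next statement is that $\omega$ and $r$ depend on $g$ alone.

\begin{proposition}\label{prop:pants}
From the map of Proposition~\ref{prop:short} one can compute, in time $O(g\log(L/s)+g^4)$, an integer $B=O(g\log g)$ and a $(9gB,e^{-2B})$-marked cut graph with $O(g)$ edges.
\end{proposition}

\begin{proof}
Let $B=O(g\log g)$ be an integer, at least $2$, exceeding twice the total length of the edges other than rungs.

\emph{The curves.} We use the standard construction by growing neighborhoods. Start with a neighborhood of the tubes and of the remaining vertices. Add bands along the free edges one at a time, thickening slightly each time. A band replaces two boundary curves by one, or one by two, and these three curves bound a pair of pants. At the end the complement consists of disks. The $O(g)$ boundary curves encountered are disjoint, and they cut $S$ into spheres with at most three holes. Discard the contractible ones, and keep one curve from each parallel family. This leaves a pants decomposition. Each of its curves is homotopic to a walk that avoids the rungs and uses every edge at most twice. The corresponding closed geodesics, which we call \emph{cuffs}, therefore have length at most $B$.

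Each curve crosses each edge at most twice. The overlay of the curves and the map thus has $O(g^2)$ edges, each of which follows a walk of $O(g)$ edges of the map. Using spanning trees of the overlay and of its restrictions to the pants, we choose a lift of each pair of pants and compute its three boundary translations, with product $1$. We also compute, for each cuff, an element of $\Gamma$ that carries the chosen lift on one side next to the chosen lift on the other, matching the two chosen axes. These $O(g)$ elements are labels of closed walks of $O(g^3)$ edges based at a fixed vertex. They are found in time $O(g^4)$. By~\eqref{eq:L}, they move the stored position $o$ of that vertex by at most $M=L^{O(1)}$.

\emph{The hexagons.} The three axes of a pair of pants and their common perpendiculars, the \emph{seams}, bound a right-angled hexagon. This hexagon and its mirror image tile the pair of pants. On each side of a cuff of length $\tau$, the feet of the seams are spaced $\tau/2$ apart. To glue the hexagons along the cuff, it suffices to find the power of its translation that brings a foot from one side closest to a foot from the other. We use Lemma~\ref{lem:search}.

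To bound the cost, note that by~\eqref{eq:disp} the axes of the chosen lifts pass within distance $R=M/2+\log(2/s)$ of $o$. Consider two of them joined by a seam of length $c$. A point on the first at distance $t$ from the foot is at distance $\arcsinh(\sinh c\cosh t)$ from the second. As $c\ge w(B)$, the point of the first axis closest to $o$ has $t\le2R+B/2$. All the feet involved are therefore within distance $M+3R+B/2=L^{O(1)}$ of $o$, and each cuff costs $O(\log(L/s))$.

Cuffs and seams now form an embedded geodesic graph with $O(g)$ edges. Delete the edges dual to a spanning tree of its dual, and prune leaves, to get a cut graph.

\emph{The marks.} Mark the edges lying on cuffs of length $\tau\le1$. They have length at most $\tau/2$. They are minimizing, because a shorter path would stay in the collar, where projection to the cuff does not increase length.

Split each seam into its two end parts, which cross the half-collars of the cuffs that it joins, and a middle part. Mark the end parts, which are minimizing by the collar lemma. Let $a_1,a_2,a_3\le B/2$ be the half-lengths of the cuffs of a pair of pants, and $w_i=w(2a_i)$. The seam between the first two has length $c$ with
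\[
e^c\le2\cosh c=2\,\frac{\cosh a_3+\cosh a_1\cosh a_2}{\sinh a_1\sinh a_2}\le\frac{4e^B}{\sinh a_1\sinh a_2}\le e^{B+w_1+w_2}.
\]
Its middle part thus has length at most $B$. There are $6g-6$ seams and $3g-3$ cuffs, so the unmarked length is at most $9gB$.

Finally, let $z$ lie on a lift of an unmarked edge. Let $\gamma$ be the primitive translation along the lifted cuff that contains $z$, or along one where the seam of $z$ ends. In the first case $1<\tau\le B$. In the second, the distance from $z$ to the axis is between $w(\tau)$ and $w(\tau)+B$, and $\cosh w(\tau)\sinh(\tau/2)=\cosh(\tau/2)$. In both cases~\eqref{eq:disp} gives
\[
\tfrac12\le\sinh\tfrac12d(z,\gamma z)\le e^{3B/2}.
\]
Nontrivial powers of $\gamma$ move $z$ at least as far as $\gamma$ does, and~\eqref{eq:margulis} applies to all elements outside $\langle\gamma\rangle$. Hence $\sinh\frac12d(z,\eta z)\ge e^{-3B/2}$ for all $\eta\ne1$. The injectivity radius at $z$ is thus at least $e^{-2B}$, as required.
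\end{proof}

\section{Finding a cut graph with minimizing edges}\label{sec:minimizing}

We use a second kind of exchange, which keeps the graph geodesically embedded. It may increase the total length, but everything it adds is minimizing.

Let $G$ be an $(\omega,r)$-marked cut graph with $N$ edges and polygon $P$. Let $q$ be an interior point of a branch $b$, and let $G^-$ be $G$ without the interior of $b$. As in Lemma~\ref{lem:exchange}, $A=S\setminus G^-$ is an essential annulus. Its lift $\h A$ containing the interior of $P$ is invariant under the translation $\gamma$ that pairs the two lifts of $b$ on $\partial P$. The translates of the other sides of $P$ by powers of $\gamma$ form two polygonal lines bounding $\h A$. These lines are disjoint, since the lifted core separates them.

Take $\h q\in\h b\subset\partial P$, and let $\h y$ be a point of the two lines closest to $\h q$. Let $\beta$ be the projection of $\h\beta=[\h q,\h y]$. The point $\h q$ divides $\h b$ into a part $\h b_1$, which ends on the line containing $\h y$, and a part $\h b_2$, which ends on the other line. \emph{Rerouting at $q$} replaces $b$ by the projection of the following path: go along $\h b_2$ towards $\h q$ until the first point on a translate $\gamma^k\h\beta$, then follow that translate to $\gamma^k\h y$. The last segment is marked, pieces of old edges keep their status, and any leaves are pruned.

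\begin{lemma}\label{lem:reroute}
Rerouting yields an $(\omega,r)$-marked cut graph. It removes $b_1$, adds no unmarked length, and creates at most two additional edges. It takes time $O(N\log(N+\omega/r))$.
\end{lemma}

\begin{proof}
The open ball around $\h q$ of radius $d(\h q,\h y)$ lies in $\h A$, so it contains no point of $\Gamma\h y$. Hence $\beta$ is minimizing, and in particular simple. The lifts of $\beta$ that enter $\h A$ are the $\gamma^k\h\beta$. The new path therefore projects to a simple arc joining the two sides of $A$, and this arc cuts $A$ into a disk. One additional edge lies on $\beta$, and one may come from subdividing at $y$.

The boundary of $P$ splits into at most $2(N+\omega/r)$ lifts of minimizing segments. By Lemma~\ref{lem:min}(b), $P\cup\h\beta$ projects on the axis of $\gamma$ to an interval of length $O((N+\omega/r)\tau)$, where $\tau$ is the translation length. We find $\h y$ by applying Lemma~\ref{lem:search}(a) to each side of $P$ that does not lift an edge of $b$. We find the turning point by applying Lemma~\ref{lem:search}(b) to each edge of $\h b_2$. The powers found give the labels of the new edges, and the new polygon is laid out in time $O(N)$.
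\end{proof}

\begin{proposition}\label{prop:minimizing}
Given an $(\omega,r)$-marked cut graph with $O(g)$ edges and an integer $T\ge\log(g+\omega/r)$, one can compute a cut graph with $O(g)$ edges, all minimizing, in time $O(g^2T^2)$.
\end{proposition}

\begin{proof}
A round consists of two reroutings.
\begin{enumerate}
\item[(i)] Take a branch of largest unmarked length, and reroute at a point that halves this length. If no unmarked edge is left, stop.
\item[(ii)] Take a branch with the largest number $n$ of edges, and reroute at a point leaving at least $(n-1)/2$ whole edges on each side.
\end{enumerate}
There are fewer than $6g$ branches. So a round multiplies the unmarked length by at most $1-\frac1{12g}$, and takes the number of edges from $N$ to at most
\[
\Bigl(1-\frac1{12g}\Bigr)(N+2)+\frac52\le\Bigl(1-\frac1{12g}\Bigr)N+\frac92\le\max(N,54g).
\]
The number of edges stays $O(g)$, and a round costs $O(gT)$. After $12gT$ rounds the unmarked length is at most $\omega e^{-T}\le r$, so the unmarked edges are minimizing too.
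\end{proof}

\section{Finding a Dirichlet domain from minimizing edges}\label{sec:dirichlet}

The last step is a form of the continuous Dijkstra method~\cite{MMP}, which was adapted in~\cite{DGP} to surfaces given by a Dirichlet domain. The version below needs neither convexity nor general position.

\begin{proposition}\label{prop:dirichlet}
Let $P$ be the polygon of a cut graph with $O(g)$ edges, all minimizing, and let $\h x\in P$. Then $\Dir{\h x}$ and its side pairings can be computed in time $O(g^3\log g)$.
\end{proposition}

\begin{proof}
For a side $\sigma$ of $P$, let $\gamma_\sigma$ map $\sigma$ to its paired side. Put $\delta(y)=d(y,\Gamma\h x)$. We grow a finite set of \emph{sites} $Z\subset\Gamma\h x$, starting from $\{\h x\}$, and store each site with its group element. Put $f(y)=d(y,Z)\ge\delta(y)$. A \emph{defect} on $\sigma$ is a point $y\in\sigma$ with $f(y)<f(\gamma_\sigma y)$. Let $t$ be the infimum of $f$ over all defects, with $t=\infty$ if there is none.

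The function $\min(f,t)$ takes equal values at paired points of $\partial P$, so its restriction to $P$ descends to $S$. There it is $1$-Lipschitz along geodesics and vanishes at $x$. Consequently
\begin{equation}\label{eq:front}
\min(f,t)\le\delta\le f\qquad\text{on }P.
\end{equation}

\emph{Removing the defects.} In the Klein model, $\cosh d(y,z)$ is an affine function of $y$ multiplied by a positive factor that does not depend on $z$. On each side $\sigma$ we maintain the lower envelope of these affine functions for $z\in Z\cup\gamma_\sigma^{-1}Z$, identifying equal functions. A \emph{piece} is a maximal interval of positive length on which the envelope is affine. It is \emph{active} if its function comes from no point of $\gamma_\sigma^{-1}Z$.

Since $f(\gamma_\sigma y)=d(y,\gamma_\sigma^{-1}Z)$, every defect lies in an active piece. Conversely, interior points of an active piece are defects, because no other affine function can touch the envelope there. Thus $t$ is the least value of $f$ on the active pieces. We keep these pieces in a priority queue, ordered by the minimum of $f$ on each.

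As long as the queue is not empty, take its first piece. Let it lie on $\sigma$, let $z\in Z$ give its function, and let $y$ be its point with $f(y)=d(y,z)=t$. Add $\gamma_\sigma z$ to $Z$. This site is new, since $d(\gamma_\sigma y',\gamma_\sigma z)=f(y')<f(\gamma_\sigma y')$ for $y'$ interior to the piece. By~\eqref{eq:front} we have $\delta(y)=d(y,z)$, so the cell $\Dir{\gamma_\sigma z}$ contains the point $\gamma_\sigma y$ of $\partial P$. By Lemma~\ref{lem:min}(c), only $O(g^2)$ cells meet $\partial P$. The process therefore stops after $O(g^2)$ insertions. This is the only place where we use that the edges are minimizing.

A new site adds two functions to each of the $O(g)$ envelopes. Adding a function creates or modifies $O(1)$ pieces and may delete others. With balanced trees it takes amortized time $O(\log g)$, queue updates included. The total is $O(g^3\log g)$.

\emph{Reading off the domain.} Now $t=\infty$, so $f=\delta$ on $P$. Let $Z^+$ be the union of $Z$ and all the sets $\gamma_\sigma^{-1}Z$. It has $O(g^3)$ points, and $\delta=d(\cdot,Z^+)$ on $P$ and on the adjacent tiles $\gamma_\sigma^{-1}P$. Compute the Voronoi diagram of $Z^+$ in time $O(g^3\log g)$; in the Klein model it is given by a lower envelope of planes. For each Voronoi edge, between $\eta\h x$ and $\eta'\h x$, record $\eta^{-1}\eta'$ and its inverse.

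Every side of $\Dir{\h x}$ has an interior point that is not a vertex of the tiling $\Gamma P$. Translate this point into $P$. Near it we have $\delta=d(\cdot,Z^+)$, so the centers of the two cells containing it belong to $Z^+$ and share an edge of its Voronoi diagram. The element defining this side has therefore been recorded. Hence $\Dir{\h x}$ is the intersection of the half-planes $\{y:d(y,\h x)\le d(y,\eta\h x)\}$ over the $O(g^3)$ recorded elements $\eta$. We compute it in time $O(g^3\log g)$. The side defined by $\eta$ is paired by $\eta^{-1}$.
\end{proof}

We can now assemble the steps.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{prop:short} and~\ref{prop:pants} take time $O(g\log g\log L+g\log(1/s)+g^4)$. They give a marked cut graph with $\omega/r=9gBe^{2B}$. Proposition~\ref{prop:minimizing} applies with $T=O(g\log g)$ and takes time $O(g^4\log^2g)$. We finish with Proposition~\ref{prop:dirichlet}, applied to a vertex of the polygon. The second bound of the theorem follows from~\eqref{eq:L}.
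\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:center}]
With no edge marked, the input is $(L/2,s/2)$-marked. Run the rounds of Proposition~\ref{prop:minimizing} on it directly. Each costs $O(g\log(L/s))$, and all edges are minimizing after $O(g\log(L/s))$ rounds.

We keep a known translate of the prescribed point in the current polygon. After a rerouting, choose the new polygon $P'$ in the closure of $\h A$, touching $P$. Then $P\subset\bigcup_k\gamma^kP'$. Triangulate $P'$, and apply Lemma~\ref{lem:search}(a) to the point and each triangle. This locates the point within the time bound of the rerouting.

As $s$ is unknown, we need a stopping rule. At the end of a round, if no unmarked edge is left or if at least $g^3\log g$ operations have been spent since the last attempt, we attempt the algorithm of Proposition~\ref{prop:dirichlet}. We abort it if it exceeds the $O(g^2)$ bound on insertions proved there. An attempt that finishes is correct, and every attempt finishes once the edges are minimizing. Failed attempts increase the time by a constant factor. Finally, we translate the domain back to the prescribed point.
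\end{proof}

\section{Bounding the complexity from below}\label{sec:lower}

We twist one polygon in many ways, and show that few of the resulting inputs can be served by the same words. We use the following result of~\cite[Section~5]{DKPT}. Suppose that $2g$ simple loops with a common basepoint cut $S$ into a disk, and that their geodesic representatives have total length $L'$. Then the basepoint can be moved so that the geodesic representatives form a cut graph whose polygon has perimeter $O(gL')$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
\emph{The inputs.} Take a pants decomposition containing homologically independent curves $c_1,\dots,c_g$, and let $S$ be a surface in which all its curves have length $s$. By the collar lemma the systole is $s$. The seams have length $O(\log(2/s))$. Choose a cut graph among the cuffs and seams, and contract a spanning tree. This gives $2g$ loops that cut $S$ into a disk. Each is homotopic to a walk of length $O(g\log(2/s))$ that crosses close parallel copies of the $c_j$ a total of $O(g)$ times.

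For $k\in\mathbb Z^g$, let $\phi_k$ be the product of the $k_j$-th powers of the Dehn twists around the $c_j$. If $k\in\{0,\dots,K-1\}^g$, the images of the loops under $\phi_k$ have representatives of total length $O(g^2(\log(2/s)+Ks))$. The quoted result gives polygons $\Pi_k$, all with the same combinatorial data, of perimeter at most $C_1g^3(\log(2/s)+Ks)$ for a constant $C_1$. In $H_1(S;\mathbb Z)$, the side pairings of $\Pi_k$ are the images under $\phi_k$ of those of $\Pi_0$. Take $K=\lfloor L/(2C_1g^3s)\rfloor$. If $C_0$ is large enough, all perimeters are at most $L$, and $K/33\ge(L/s)^{1/4}$.

\emph{The outputs.} A side pairing of a Dirichlet domain is represented by a simple closed curve made of two minimizing segments, which join the center to an interior point of the side. By Lemma~\ref{lem:min}(a), the intersection of two such curves has at most $8$ components, even if the centers differ. Their algebraic intersection number $\langle\cdot,\cdot\rangle$ is thus at most $8$ in absolute value.

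Fix $k$, and suppose that the sign tests have the same outcomes on $\Pi_k$ and $\Pi_{k+m}$. The output pairings are then the same words in the input pairings. If $u_1,\dots,u_n$ are their homology classes for $\Pi_k$, their classes for $\Pi_{k+m}$ are $\phi_mu_1,\dots,\phi_mu_n$. By the formula for the action of twists on homology, for all $a$ and $b$,
\[
\Bigl|\sum_{j=1}^gm_j\langle u_a,c_j\rangle\langle u_b,c_j\rangle\Bigr|=\bigl|\langle u_a,\phi_mu_b\rangle-\langle u_a,u_b\rangle\bigr|\le16.
\]
The $u_a$ generate homology, so the matrix $U=(\langle u_a,c_j\rangle)$ has rank $g$. The linear map $m\mapsto U\operatorname{diag}(m)U^{\mathsf T}$ is therefore injective, and some $g$ entries of the image determine $m$. These entries are integers in $[-16,16]$, which leaves at most $33^g$ values of $m$.

There are thus at least $(K/33)^g$ different sequences of outcomes. A test has three possible outcomes, so some input requires at least $g\log_3(K/33)\ge\frac g4\log_3(L/s)$ tests.
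\end{proof}

For word-based algorithms, the bounds of Theorems~\ref{th:main} and~\ref{th:lower} differ only by the factor $\log g$ in the first term and by the additive term $g^4\log^2g$. We do not know whether either is necessary.

\end{document}
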